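\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eq}{{\mathrm{eq}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}

\title{Varieties whose free algebras are saturated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{08B20 (03C45, 03C50, 20E10)}

\begin{abstract}
We prove that a saturated free algebra need not have a one-based theory,
and that a saturated relatively free group must be commutative.
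This answers two questions of Pillay and Sklinos. We also characterize
the varieties with a Taylor term whose large free algebras are saturated.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions of Pillay and Sklinos,
\cite[Questions 3.13(ii) and 3.14]{pillay-sklinos}, about varieties in
which a free algebra of uncountable rank is saturated. The first asks
whether the theory of such an algebra must be one-based. The second asks
whether, in a variety of groups, such an algebra must be commutative and of
finite Morley rank.

Large free algebras are certainly saturated when all members of the variety
are free. Givant determined the varieties of this kind in \cite{givant}, and
Kearnes, Kiss and Szendrei showed in \cite{kks} that the same list results if
only the finitely generated members are assumed free. The much weaker
hypothesis of saturation was first studied by Baldwin and Shelah
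\cite{baldwin-shelah}. Their work, revised in \cite{pillay-sklinos}, shows
that in a countable language the theory of a saturated free algebra is
$\omega$-stable and finite-dimensional. Kucera and Pillay
\cite{kucera-pillay} proved that the large free left $R$-modules are
saturated exactly when $R$ is left perfect and right coherent; see also
\cite{pillay-rothmaler}. They found such a ring for which the Morley rank is
infinite, which answers Question 3.13(i) of \cite{pillay-sklinos}. Modules
are one-based and commutative, so these results do not decide the two
questions above.

We extend the theorem of Kucera and Pillay from modules to all varieties
that have a Taylor term, that is, that satisfy a nontrivial idempotent
Maltsev condition. For these varieties saturation is equivalent to two
algebraic conditions: every finite system of equations has finitely many
parametric solutions which account for all solutions, and the ranges of
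polynomial maps satisfy the descending chain condition
(Theorem~\ref{main}). We also prove that
\begin{itemize}
\item a saturated free algebra with a Taylor term is nilpotent and has a
Maltsev term, and it is one-based exactly when it is affine
(Theorems~\ref{main} and~\ref{affine}),
\item there are finitely based, locally finite varieties whose saturated
free algebras are not one-based (Theorem~\ref{example}),
\item in a countable language, every saturated free algebra of finite Morley
rank is one-based (Theorem~\ref{finiterank}), and
\item a variety of groups has saturated free algebras exactly when it is
abelian and of finite exponent (Theorem~\ref{groups}).
\end{itemize}
Thus the first question has a negative answer, although the answer is
positive in finite rank, and the second has a positive answer.

Our method has a parallel in \cite{kks}, from which we take one step in the
proof of Lemma~\ref{maltsev}. There the simplicity of one free algebra is
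played against homomorphisms that collapse free generators, and injectivity
is passed from a unary polynomial to its twins
\cite[Lemma~3.5]{kks}. Here a chain condition takes the place of simplicity.
Collapsing generators then shows that every twin of the identity map is a
permutation (Lemma~\ref{twin}), and most of our results grow out of this fact.

The last section returns to varieties with many free members, and shows by
example that the characterization fails without a Taylor term.

\section{Polynomial images and twin polynomials}

Our references are \cite{freese-mckenzie,kearnes-kiss} for commutator theory
and \cite{pillay} for stability theory.

Throughout, $\V$ is a nontrivial variety in a language $L$, $X$ is a set with
$|X|>|L|+\aleph_0$, $\m F$ is the free algebra of $\V$ over $X$, and $T$ is
the complete theory of $\m F$. The letter $W$ denotes a subset of $X$ with
$|W|<|X|$. Thus $\m F$ is \emph{saturated} if it realizes all types over all
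such sets $W$. Lower case letters often stand for finite tuples, to which
operations are applied coordinatewise. A tuple of distinct generators is
\emph{fresh} if it avoids $W$ and all generators involved in the objects
already chosen. An equality in $\m F$ remains true when the generators are
replaced by elements of any member of $\V$. We call this \emph{collapsing}
the generators.

A \emph{polynomial map} of an algebra $\m A$ is a map $A^l\to A^n$,
$l,n\geq1$, whose coordinates are polynomial operations. A polynomial map
$f(z,u)$ determines a \emph{family} of maps $f_u(z)=f(z,u)$. Members of one
family are \emph{twins}. Composition is written as juxtaposition.

A polynomial map of $\m F$ is \emph{$W$-polynomial} if its constants can be
taken from $W$. If $f$ and $g$ are $W$-polynomial, then
\begin{equation}\label{factor}
\im g\subseteq\im f\quad\text{implies}\quad g=fh
\text{ for some $W$-polynomial map $h$.}
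\end{equation}
Indeed, solve $g(z)=f(b)$ for fresh $z$, and retract $\m F$ onto the
subalgebra generated by $W$ and $z$.

The range of a $W$-polynomial map is a \emph{$W$-image}. A finite, possibly
empty, union of $W$-images is \emph{$W$-closed}. We omit $W$ to mean ``for
some $W$''. Let $\End(\m F/W)$ be the set of endomorphisms that fix $W$
pointwise, and put
\[
[a]_W=\{\varphi(a)\mid\varphi\in\End(\m F/W)\}.
\]
If $f$ is $W$-polynomial and $z$ is a tuple of distinct generators outside
$W$, then $[f(z)]_W=\im f$. So the $W$-images are exactly the sets $[a]_W$,
and $[a]_W$ is the least $W$-image containing $a$. Since
$[a]_{W'}\subseteq[a]_W$ for $W'\supseteq W$, a closed set is $W$-closed if
and only if it is invariant under $\End(\m F/W)$.

\begin{df}
We consider two conditions on $\m F$.
\begin{itemize}
\item[(U)] The solution set of every finite system of polynomial equations is
closed.
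\item[(D)] No $F^n$ contains an infinite strictly descending chain of images.
\end{itemize}
\end{df}

Condition (U) is finitary unification with constants. For modules, (U)
corresponds to coherence of the ring and (D) to perfectness.

\begin{lm}\label{necessary}
If\/ $\m F$ is saturated, then it satisfies \textup{(U)} and \textup{(D)}.
\end{lm}

\begin{proof}
The solution set $S$ of a system with constants in $W$ is the union of the
definable sets $[a]_W$, $a\in S$. By saturation, finitely many of them cover
$S$.

Suppose that $C_1\supsetneq C_2\supsetneq\cdots$ are images. There are a
countable $W$ and tuples $a_i$ with $C_i=[a_i]_W$. Let $b$ satisfy every
formula over $W$ that is satisfied by all but finitely many $a_i$. Then $b$
lies in every $C_i$. Since $b\in[b]_W$, some $a_i$ lies in $[b]_W$. This
gives $C_i\subseteq[b]_W\subseteq C_{i+1}$, a contradiction.
\end{proof}

For the rest of this section we assume (U) and (D).

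\begin{lm}\label{noetherian}
Closed sets satisfy the descending chain condition. They are preserved by
arbitrary intersections, and by images and preimages under polynomial maps.
The same holds for $W$-closed sets and $W$-polynomial maps.
\end{lm}

\begin{proof}
The statement about images is clear. The set $f^{-1}(\im g)$ is a projection
of the solution set of $f(z)=g(z')$, so preimages of closed sets are closed.
So are finite intersections, as $\im f\cap\im g=f(f^{-1}(\im g))$.

Call a closed set bad if it begins an infinite strictly descending chain of
closed sets. If a finite union of images is bad, then one of the images is
bad, as one sees by intersecting the chain with each of them. Hence every bad
set contains a bad image, and every bad image properly contains another. By
(D), no set is bad. Arbitrary intersections therefore reduce to finite ones.
Finally, all these constructions preserve invariance under $\End(\m F/W)$.
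\end{proof}

\begin{lm}\label{chain}
Let $f^1,f^2,\ldots$ be families of polynomial maps $A^n\to A^n$ of an algebra
$\m A\in\V$. There is a $j\geq1$ such that, for all parameters
$u_1,\ldots,u_{j+1}$ from $A$, some polynomial map $g$ satisfies
\[
f^1_{u_1}\cdots f^j_{u_j}=f^1_{u_1}\cdots f^j_{u_j}f^{j+1}_{u_{j+1}}\,g.
\]
\end{lm}

\begin{proof}
Counting the constants of $f^i$ among its parameters, we may assume that the
families are given by terms. Interpret them in $\m F$, with disjoint tuples
of generators as parameters. The ranges of $f^1_{u_1}\cdots f^j_{u_j}$
descend, so two consecutive ones agree. Apply (\ref{factor}) and collapse the
generators into $\m A$.
\end{proof}

Next comes a form of Fitting's Lemma.

\begin{lm}\label{fitting}
If $h\colon F^n\to F^n$ is $W$-polynomial, then there are $k\geq1$ and a
$W$-polynomial map $h'$ such that $e:=hh'$ satisfies
\begin{equation}\label{drazin}
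e=h'h,\qquad e^2=e,\qquad h^ke=h^k.
\end{equation}
\end{lm}

\begin{proof}
By (D), some power $H=h^k$ has $\im H=\im H^2$. Write $H=H^2g$ with $g$
$W$-polynomial, and put $\sigma_j=Hg^j$. Then
$\sigma_{j+1}=\sigma_jg$ and $H\sigma_{j+1}=\sigma_j$. So the ranges and the
kernels of the $\sigma_j$ form descending chains of closed sets. Choose $j$
so that $\sigma_j$ and $\sigma_{j+1}$ have the same range $I$ and the same
kernel. The equation $H\sigma_{j+1}=\sigma_j$ now says that $H$ permutes $I$.
Since $H^j\sigma_j=H$, we have $I=\im H$. It follows that $h$ permutes $I$.

The map $e=Hg$ has its range in $I$ and satisfies $He=H$. Thus
$e=(H|_I)^{-1}H$ is a retraction onto $I$ that commutes with $h$. The map
$h'=h^{k-1}eg$ has its range in $I$, and $hh'=Heg=e$. Hence
$h'=(h|_I)^{-1}e$, and $h'h=(h|_I)^{-1}he=e$.
\end{proof}

Equations (\ref{drazin}) imply that $e=(h')^jh^j$ for all $j\geq1$, that
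$\im e=\im h^k$, and that $h$ permutes this set with inverse $h'$. Apply the
lemma to a family given by terms, with generators as parameters, and
collapse. We find that every family $f_u\colon A^n\to A^n$ of any
$\m A\in\V$ has a companion family $f'_u$, built with the same constants, such
that (\ref{drazin}) holds for $h=f_u$ and $h'=f'_u$, for all $u$. References
to Lemma~\ref{fitting} include these consequences.

\begin{lm}\label{twin}
Let $f_u\colon A^n\to A^n$ be a family of polynomial maps of $\m A\in\V$.
\begin{enumerate}
\item Let $R$ be the range of a polynomial map $e=e^2$. If every $f_u$ maps
$R$ into $R$, and some $f_v$ is the identity on $R$, then every $f_u$ permutes
$R$. The inverses form a family that uses only the constants of $f$ and $e$.
\item If some $f_v$ fixes distinct points $a$ and $b$, then no power of any
$f_u$ identifies $a$ and $b$.
\end{enumerate}
\end{lm}

\begin{proof}
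{[Item (1)]} Put $s_u=f_ue$, so that $s_v=e$. Lemma~\ref{chain} gives
$s_v^j=s_v^js_ug$, that is, $e=s_ug$. Hence $f_u(R)=R$, and every power of
$s_u$ has range $R$. By Lemma~\ref{fitting}, $s_u$ permutes $R$ with inverse
$s'_u$.

\medskip

[Item (2)] Put $e_u=f_uf'_u$. The points $a,b$ lie in the range of each power
of $f_v$, hence in $R=\im e_v$. By (1), applied to the family $e_ve_u$ with
$v$ fixed, $e_u$ is injective on $R$. But $e_u=(f'_u)^jf_u^j$ for all
$j\geq1$.
\end{proof}

\section{Varieties whose free algebras are saturated}

We first characterize saturation in the presence of a Taylor term. The two
questions of Pillay and Sklinos are then treated in turn.

\subsection{Varieties with a Taylor term}

A \emph{Taylor term} is an idempotent term $t$ such that, for each $i$, the
variety satisfies an identity $t(x)=t(y)$ in which the tuples of variables
$x$ and $y$ differ in position $i$. In the next three lemmas we assume that
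$\V$ has a Taylor term and that (U) and (D) hold.

The first proof adapts the minimal sets of Hobby and McKenzie
\cite{hobby-mckenzie} to infinite algebras. For finite algebras the link
between twins and nilpotence appears in \cite{kearnes}.

\begin{lm}\label{atoms}
Every minimal nonzero congruence $\theta$ of an algebra $\m A\in\V$ is abelian.
\end{lm}

\begin{proof}
Say that a unary polynomial \emph{kills} $\theta$ if it is constant on each
$\theta$-class. If $(a,b),(c,d)\in\theta$ and $a\neq b$, then by minimality
$c$ and $d$ are joined by a chain of sets $\{g(a),g(b)\}$ with $g$ a unary
polynomial. Consequently,
\begin{equation}\label{separate}
h(c)\neq h(d)\quad\text{implies}\quad hg(a)\neq hg(b)\text{ for some $g$.}
\end{equation}

\begin{clm}\label{minimalset}
There is a unary polynomial $e=e^2$ whose range $U$ contains a
$\theta$-related pair of distinct elements, such that each unary polynomial
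with range in $U$ either is constant on the classes of $\theta|_U$ or permutes
$U$ with a polynomial inverse.
\end{clm}

\cproof
There is a polynomial $h$ that does not kill $\theta$ and has this property:
whenever $hg$ does not kill $\theta$, we have $h=hgg'$ for some $g'$.
Otherwise we could start from the identity map and construct a sequence
$g_1,g_2,\ldots$ that violates Lemma~\ref{chain}. Let $U=h(A)$, and choose
$(c,d)\in\theta$ with $h(c)\neq h(d)$. By (\ref{separate}), some $hgh$
separates $c$ and $d$. So $h=hghg'$ for some $g'$, and all powers of $hg$ have
range $U$. Lemma~\ref{fitting} gives an idempotent $e$ with range $U$ that is
of the form $hg''$.

Suppose that $f$ has range in $U$ and is not constant on the classes of
$\theta|_U$. Then $fe=hg''fe$ does not kill $\theta$, so $h=feg'''$ for some
$g'''$. Hence $f(U)=U$. Now apply Lemma~\ref{fitting} to $fe$.
\cqed

Fix a class $N$ of $\theta|_U$ with more than one element.

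\begin{clm}\label{alike}
Let $f_u$ be a family of unary polynomials with ranges in $U$. If some $f_v$
is not constant on $N$, then all $f_u$ permute $U$, and their inverses form a
family.
\end{clm}

\cproof
By Claim~\ref{minimalset}, $f_v$ has a polynomial inverse $g$ on $U$. Apply
Lemma~\ref{twin}(1) to the family $gf_u$.
\cqed

If $t$ is a Taylor term, then $et$ restricts to an idempotent operation on $N$
that satisfies the Taylor identities. This operation is not a projection, so
it depends on at least two variables. Fix the other variables. By
Claim~\ref{alike} we obtain a quasigroup operation on $U$ whose two divisions
are polynomial. Hence some ternary polynomial $m$ with range in $U$ is a
Maltsev operation on $U$.

Suppose that $\theta$ is not abelian. Then there are a polynomial $p$,
elements $a\mathrel\theta b$, and $\theta$-related tuples $u,v$ with
\[
p(a,u)=p(a,v),\qquad p(b,u)\neq p(b,v).
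\]
Join $a$ to $b$ by polynomial images of a pair from $N$. Passing to a link at
which the equality is lost, and changing $p$, we may assume that $a,b\in N$.
By (\ref{separate}), some $eg$ separates $p(b,u)$ from $p(b,v)$, so we may
also assume that $p$ has its range in $U$.

Choose $c\in U$. The polynomial $x\mapsto m(p(x,u),p(x,v),c)$ has a constant
twin, obtained by replacing $u$ with $v$. By Claim~\ref{alike} it is constant
on $N$, and its value at $a$ is $c$. Thus
\[
m(p(b,u),p(b,v),c)=c=m(p(b,v),p(b,v),c).
\]
But $m(x,p(b,v),c)$ is a twin of $m(x,c,c)$, so it is injective on $U$ by
Claim~\ref{alike}. This is a contradiction.
\end{proof}

For a congruence $\theta$ of $\m F$, let $\theta^*$ be the equivalence relation
generated by all pairs $(f(a),f(b))$, where $(a,b)\in\theta$ and $f$ is a unary
polynomial with a constant twin. It is a congruence below $\theta$.

\begin{lm}\label{maltsev}
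The following hold.
\begin{enumerate}
\item $\V$ has a Maltsev term.
\item $[\theta,1]\leq\theta^*$ for every congruence $\theta$ of\/ $\m F$.
\item $\m F$ is nilpotent.
\end{enumerate}
\end{lm}

\begin{proof}
{[Item (1)]} No two-element subset $\{0,1\}$ of a member of $\V$ is a
semilattice under a term operation $+$. For if $0$ is the neutral element,
then $z+0$ fixes both points and its twin $z+1$ identifies them, contrary to
Lemma~\ref{twin}(2).

We now follow the second proof of (1)$\Rightarrow$(2) in
\cite[Theorem~2.3]{kks}. A variety with a Taylor term has a term that is a
semilattice operation on each block of each rectangular tolerance
\cite[Theorem~3.21]{kearnes-kiss}. So all rectangular tolerances in $\V$ are
trivial. A variety with this property satisfies an idempotent Maltsev
condition that fails in semilattices \cite[Theorem~5.25]{kearnes-kiss}, and
therefore has a weak difference term
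\cite[Theorems 4.8 and 4.10]{kearnes-szendrei}. This is an idempotent term $d$
such that $d(a,b,b)=a=d(b,b,a)$ whenever $(a,b)$ lies in an abelian congruence.

Let $f_u(z)=d(z,u,u)$ and $e_u=f_uf'_u$. Suppose that $b:=e_u(a)\neq a$ for
some $a,u\in F$. By (\ref{drazin}), a power of $f_u$ identifies $a$ and $b$.
Factor $\m F$ by a congruence that is maximal among those omitting $(a,b)$.
In the quotient, $(a,b)$ generates a minimal congruence, which is abelian by
Lemma~\ref{atoms}. There $f_b$ fixes both $a$ and $b$, contrary to
Lemma~\ref{twin}(2). So $e_u$ is the identity, and the term $f'_u$ inverts
$f_u$. Likewise a term $g'_u$ inverts $g_u(z)=d(u,u,z)$. Since
$f'_y(y)=g'_y(y)=y$, the term
\[
m(x,y,z)=d\bigl(f'_y(x),\,y,\,g'_y(z)\bigr)
\]
is a Maltsev term.

\medskip

[Item (2)] Suppose that $a\mathrel\theta b$ and
$p(a,u)\mathrel{\theta^*}p(a,v)$. The polynomial
$f(x)=m(p(x,u),p(x,v),p(b,v))$ has a constant twin, so
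\[
p(b,u)=f(b)\mathrel{\theta^*}f(a)\mathrel{\theta^*}p(b,v).
\]
This is the required term condition.

\medskip

[Item (3)] Let $\theta_0=1$ and $\theta_{i+1}=\theta_i^*$. By (2) it suffices
to show that some $\theta_k$ is $0$. By Lemma~\ref{noetherian} there is a $k$
such that $\theta_k$ and $\theta_{k+1}$ lie in the same closed subsets of
$F^2$. Kernels of unary polynomials are closed. So if $h$ does not kill
$\theta_k$, then it does not kill $\theta_k^*$, and hence $hf$ does not kill
$\theta_k$ for some $f$ with a constant twin. If $\theta_k\neq0$, this produces
polynomials $f_1,f_2,\ldots$, each with a constant twin, such that no
$f_1\cdots f_j$ is constant. But Lemma~\ref{chain} shows that some
$f_1\cdots f_j$ factors through the constant twin of $f_{j+1}$.
\end{proof}

From now on $m$ denotes a Maltsev term. The next lemma lets us move a point
into general position without leaving its fiber.

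\begin{lm}\label{lifting}
If $t\colon F^l\to F^n$ is $W$-polynomial, then there is a $W$-polynomial map
$q(b,y)$ with values in $F^l$ such that
\begin{enumerate}
\item $t(q(b,y))=t(b)$ for all $b$ and $y$, and
\item if $[t(b)]_W=\im t$, then $[q(b,y)]_W=F^l$ for some $y$.
\end{enumerate}
\end{lm}

\begin{proof}
Among the $W$-polynomial maps $e\colon F^l\to F^l$ with $te=t$, choose one
whose range $R$ is minimal. By Lemma~\ref{fitting} we may take $e^2=e$. For
$x,c\in F^l$, the map $z\mapsto e(m(x,c,z))$ sends $R$ into $R$, and it is the
identity on $R$ when $x=c$. By Lemma~\ref{twin}(1) it has an inverse
$g_{x,c}$ on $R$, where $g_{x,c}(z)$ is $W$-polynomial in $(z,x,c)$. With
$y=(x,c)$, define
\[
q(b,x,c)=m\bigl(x,c,g_{x,c}(e(b))\bigr).
\]
Then $e(q(b,x,c))=e(b)$, which gives (1).

Assume that $[t(b)]_W=\im t$, and let $z$ be fresh. Some
$\varphi\in\End(\m F/W)$ sends $t(b)$ to $t(z)$. After composing with a
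retraction we may write $\varphi(b)=h(z)$ with $h$ $W$-polynomial. Then
$th=t$ and $teh=t$, so $\im eh=R$ by minimality. As $eh(z)\in[e(b)]_W$, we
conclude that $[e(b)]_W=R$.

Now let $x,c$ be fresh. There is a $\psi\in\End(\m F/W)$ that sends $e(b)$ to
$e(x)$, and by freshness we can also arrange that $\psi(x)=x$ and
$\psi(c)=e(x)$. Since $e(m(x,e(x),e(x)))=e(x)$, we have
$g_{x,e(x)}(e(x))=e(x)$. Therefore
\[
\psi(q(b,x,c))=m(x,e(x),e(x))=x,
\]
and (2) follows from $[x]_W=F^l$.
\end{proof}

\begin{thm}\label{main}
The following are equivalent for a variety $\V$ with a Taylor term.
\begin{enumerate}
\item $\m F$ is saturated.
\item $\m F$ satisfies \textup{(U)} and \textup{(D)}.
\end{enumerate}
If they hold, then $\V$ has a Maltsev term, $\m F$ is nilpotent, $T$ is totally
transcendental, and every formula is equivalent in $T$ to a Boolean
combination of formulas $\exists z\,(x=t(z))$, where $t$ is a tuple of terms.
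\end{thm}

\begin{proof}
In view of Lemmas~\ref{necessary} and~\ref{maltsev}, we assume (2) and prove
saturation and the last two assertions. Fix $W$, and call a Boolean
combination of $W$-images \emph{constructible}. The following is an analogue
of Chevalley's Theorem.

\begin{clm}
Coordinate projections of constructible sets are constructible.
\end{clm}

\cproof
Let $\pi$ be a projection. By Lemma~\ref{noetherian} it is enough to treat a
set $C\setminus C'$, where $C$ is a $W$-image and $C'$ is $W$-closed. By (D) we
may use induction on $C$, and we may assume that $C\not\subseteq C'$. Write
$C=\im f$ with $f\colon F^l\to F^n$ $W$-polynomial. Apply Lemma~\ref{lifting}
to $t=\pi f$, and put
\[
B=\{b\in F^l\mid f(q(b,y))\in C'\text{ for all }y\}.
\]
This is an intersection of closed sets, so it is closed. Membership in $B$
can be tested with one fresh $y$, so $B$ is invariant under $\End(\m F/W)$.
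Hence $B$ and $t(B)$ are $W$-closed.

If $b\notin B$, then some $f(q(b,y))$ lies in $C\setminus C'$, and it projects
to $t(b)$. Therefore, with $C_1=C\cap\pi^{-1}(t(B))$,
\[
\pi(C\setminus C')=\bigl(\im t\setminus t(B)\bigr)\cup\pi(C_1\setminus C').
\]
The set $C_1$ is $W$-closed, so the induction is complete once we know that
$C_1\neq C$. If $C_1=C$, then $t(B)=\im t$, so $[t(b)]_W=\im t$ for some
$b\in B$. Choose $y$ with $[q(b,y)]_W=F^l$. Then
$C=[f(q(b,y))]_W\subseteq C'$, contrary to assumption.
\cqed

Atomic formulas over $W$ define $W$-closed sets, by (U). So every set
definable over $W$ is constructible. For $W=\emptyset$ this is the asserted
quantifier elimination.

Let $\tau$ be a complete $1$-type over $W$, and let $C_\tau$ be minimal among
the $W$-images in $\tau$. If $C$ is another $W$-image in $\tau$, then one of
the $W$-images that make up $C_\tau\cap C$ belongs to $\tau$, so
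$C_\tau\subseteq C$. An element $a$ with $[a]_W=C_\tau$ thus lies in exactly
those $W$-images that belong to $\tau$, and so it realizes $\tau$. Hence
$\m F$ is saturated.

We also see that $C_\tau$ determines $\tau$. In any nonempty set of types
over $W$, a member $\tau$ with minimal $C_\tau$ is therefore isolated by
$C_\tau$. So all these type spaces are scattered, and $T$ is totally
transcendental.
\end{proof}

\subsection{One-based theories}

A stable theory is \emph{one-based} if, for every tuple $a$ and every model
$M$, the canonical base of $\tp(a/M)$ is contained in $\acl^\eq(a)$. We use the
standard fact that an infinite subset of a free generating set of $\m F$
generates an elementary subalgebra.

\begin{thm}\label{affine}
Assume that $\V$ has a Taylor term and that $\m F$ is saturated. Then $T$ is
one-based if and only if $\V$ is affine.
\end{thm}

\begin{proof}
An affine algebra becomes definitionally equivalent to a module when all
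elements are named. Modules are one-based, and one-basedness is not affected
by naming elements.

Assume that $T$ is one-based. Let $f(y,u)$ be a term, with $y$ a single
variable, such that $f_{u_0}$ is constant on $F$ for some $u_0$. We show that
every $f_u$ is constant. It then follows that $1^*=0$, so $\m F$ is abelian by
Lemma~\ref{maltsev}(2). An abelian algebra with a Maltsev term generates an
affine variety \cite{freese-mckenzie}.

Put $g(y,u,c,w)=m(f(y,u),c,w)$. By Lemma~\ref{twin}(1), $m$ is invertible by a
term in its first variable, and also in its last. Take fresh $z,v,c,u$, and
let $w=w(z,v,c,u)$ be the solution of $g(z,u,c,w)=v$. The substitutions
$v\mapsto w$ and $v\mapsto g(z,u,c,v)$ are mutually inverse, so
$X'=(X\setminus\{v\})\cup\{w\}$ freely generates $\m F$. Let $M$ be generated
by a countably infinite subset of $X'\setminus\{z\}$ that contains $u,c,w$.

Let $\gamma$ be the function $y\mapsto g(y,u,c,w)$. For $u',c',w'$ from $M$,
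the equation $v=g(z,u',c',w')$ holds exactly when $g(y,u',c',w')$ defines
$\gamma$, because $z$ is free over $M$. So the imaginary element that codes
$\gamma$ lies in the canonical base of $\tp(z,v/M)$. Hence $\gamma$ has only
finitely many conjugates over $z,v$.

If $u_1,u_2,\ldots$ are disjoint fresh tuples, then the functions
\[
\gamma_i(y)=g\bigl(y,u_i,c,w(z,v,c,u_i)\bigr)
\]
are conjugates of $\gamma$. So $\gamma_i=\gamma_j$ for some $i\neq j$.
Evaluate this equality at a fresh $y$, and collapse $u_j$ to $u_0$. The left
side is unchanged, and the right side no longer depends on $y$. Thus
$\gamma_i$ is constant. Since $m$ is injective in its first variable,
$f_{u_i}$ is constant. Collapsing $u_i$ shows that every $f_u$ is constant.
\end{proof}

It remains to find a saturated free algebra with a Taylor term that is not
affine. Our example is related to the free nilpotent Lie algebras whose
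stability was proved by Baudisch \cite{baudisch}. As in
\cite[Example~4.3]{pillay-sklinos}, further independent generators are supplied
to realize the types of elements that are not finite sums of the given ones.

\begin{thm}\label{example}
For every $c\geq2$ there is a finitely based, locally finite variety of finite
type with a Maltsev term, whose free algebras of uncountable rank are
saturated, nilpotent of class $c$, and not one-based.
\end{thm}

\begin{proof}
Let $\V$ consist of the vector spaces $A$ over the two-element field, equipped
with a bilinear multiplication, not necessarily associative, and with
orthogonal idempotent linear operations $\pi_1,\ldots,\pi_c$ whose sum is the
identity. Writing $A_k=\pi_k(A)$, and $A_k=0$ for $k>c$, we require that
$A_iA_j\subseteq A_{i+j}$. These conditions are expressed by finitely many
identities. The variety is locally finite, and $x+y+z$ is a Maltsev term.

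Multiplication induces linear maps
\[
\mu_k\colon\bigoplus_{i+j=k}A_i\otimes A_j\to A_k\qquad(1\leq k\leq c),
\]
with $\mu_1=0$. An algebra in $\V$ is freely generated by $Y$ if and only if,
for each $k$,
\begin{enumerate}
\item[(i)] $\mu_k$ is injective, and
\item[(ii)] $(\pi_k(y))_{y\in Y}$ is a basis of $A_k$ modulo $\im\mu_k$.
\end{enumerate}
Indeed, an algebra with these properties can be constructed by induction on
$k$, and the same induction extends any map on $Y$ to a unique homomorphism.

Let $\tau$ be a type over $W$. It is realized in an elementary extension
$\m N$ of $\m F$ of cardinality $|X|$. As the field is finite, linear
independence of finitely many elements is a first-order property. Hence (i) is
expressed by a set of sentences, and it holds in $\m N$. For each $r$, no
nontrivial linear combination of the $\pi_k(x)$, $x\in X$, is a sum of $r$
products. This too passes to $\m N$, so these elements remain independent
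modulo $\im\mu_k$. Therefore $(\pi_k(w))_{w\in W}$ can be completed to a basis
of $N_k$ modulo $\im\mu_k$ by exactly $|X|$ further elements $b_{k,\alpha}$,
$\alpha<|X|$. By (i) and (ii), $\m N$ is freely generated by $W$ together with
the elements $b_{1,\alpha}+\cdots+b_{c,\alpha}$. So there is an isomorphism
$\m N\to\m F$ fixing $W$, and $\tau$ is realized in $\m F$.

Thus $\m F$ is saturated. Products of $c$ generators are nonzero and all
products of $c+1$ elements vanish, so $\m F$ has nilpotence class $c$. In
particular it is not affine. By Theorem~\ref{affine}, it is not one-based.
\end{proof}

Every such counterexample in a countable language has infinite Morley rank,
as we show next. No Taylor term is needed here. Pillay and Sklinos proposed
unimodularity as the route to this result, in the remarks following
\cite[Question~3.13]{pillay-sklinos}. We obtain unimodularity from the
finiteness of certain Galois groups.

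\begin{thm}\label{finiterank}
Assume that $L$ is countable and $\m F$ is saturated. Then every strongly
minimal set in $T^\eq$ is locally modular. If $T$ has finite Morley rank, then
it is one-based.
\end{thm}

\begin{proof}
Recall that $T$ is $\omega$-stable. Let $D$ be strongly minimal. By saturation
we may assume that it is defined over the elementary subalgebra $M$ generated
by a countably infinite set $W$. For a finite tuple $a$ from $\m F^\eq$, let
$G_a$ be the group of elementary permutations of $K_a=\acl^\eq(Ma)$ that fix
$M$ and $a$ pointwise.

We claim that $G_a$ is finite. Choose a finite tuple $x$ from $X$ with
$a\in\dcl^\eq(x)$. The subalgebra generated by $W$ and $x$ is elementary, so
$K_a\subseteq\dcl^\eq(Mx)$. By $\omega$-stability, $\tp(x/Ma)$ has only
finitely many extensions to $K_a$, and $G_a$ permutes them. If $\sigma\in G_a$
fixes $\tp(x/K_a)$, then $\sigma$ extends to an elementary map that fixes $M$
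and $x$, so $\sigma$ is the identity. This proves the claim.

Suppose that $a,b\in D^n$ are each independent over $M$, and are
interalgebraic over $M$. Then $K_a=K_b$. Moreover $\tp(a/M)=\tp(b/M)$, so
$|G_a|=|G_b|$. Hence
\[
\operatorname{mult}(a/Mb)=[G_b:G_a\cap G_b]=[G_a:G_a\cap G_b]
=\operatorname{mult}(b/Ma).
\]
This says that $D$, with its structure over $M$, is unimodular. Hrushovski
\cite{hrushovski} proved that unimodular strongly minimal sets are locally
modular. By theorems of Buechler, a theory of finite Morley rank is one-based
if all strongly minimal sets in $T^\eq$ are locally modular; see
\cite[Chapter~2, Lemma~3.1 and Propositions 3.2 and 5.8]{pillay}, and
\cite{kestner-pillay} for the same reduction.
\end{proof}

\subsection{Varieties of groups}

For $c=2$, the algebra in Theorem~\ref{example} interprets a noncommutative
group, with product $x+y+xy$. Its saturation depends on the additional
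generators $\pi_2(x)$. In the language of groups, nothing can play their role.

\begin{thm}\label{groups}
If $\V$ is a variety of groups, then $\m F$ is saturated if and only if, for
some $n\geq2$, $\V$ is the variety of abelian groups satisfying $x^n=1$. In
this case $\m F$ has finite Morley rank.
\end{thm}

\begin{proof}
A free $\mathbb Z/n\mathbb Z$-module of uncountable rank is a finite product of
totally categorical groups of coprime exponents. It is saturated and of finite
Morley rank.

Assume that $\m F$ is saturated. By (D) and (\ref{factor}), applied to the
maps $x\mapsto x^{k!}$, there are $k\geq1$ and $j\in\mathbb Z$ such that
$x^{k!}=x^{j(k+1)!}$ is a law. So $\m F$ has finite exponent $E$. By
Theorem~\ref{main} it is nilpotent, so it is the direct product of its Sylow
subgroups. Each of these is definable, hence saturated, and is free of rank
$|X|$ in a subvariety. We may therefore assume that $\m F$ is a $p$-group of
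class $c\geq2$, and look for a contradiction.

The set
\[
Z=\{g\in F\mid[g,y_2,\ldots,y_c]=1\text{ for all }y_2,\ldots,y_c\}
\]
contains the commutator subgroup $F'$ and is not all of $F$. It is closed by
Lemma~\ref{noetherian}. Membership can be tested with fresh $y_i$, so $Z$ is
invariant under endomorphisms, and is thus a finite union of
$\emptyset$-images. One of them contains $[x_1,y_1]\cdots[x_k,y_k]$ for
infinitely many $k$, where the $x_i,y_i$ are distinct generators. Collapsing
generators shows that this image contains $F'$. So there is a word
$t(z_1,\ldots,z_l)$ with
\[
F'\subseteq t(F^l)\subseteq Z\neq F.
\]
If $z_i$ has exponent sum $r_i$ in $t$, then all $r_i$-th powers lie in $Z$.
Hence $p$ divides each $r_i$.

Let $H=F/(F')^p[F',F]$. This is a relatively free group in which $H'$ is
central and of exponent $p$. Here $H'\neq1$: otherwise $F'/[F',F]$ would be a
$p$-divisible group of $p$-power exponent, so $F'=[F',F]$, and nilpotence would
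give $F'=1$. Let $H_n$ be the retract of $H$ generated by $n$ of the free
generators. Collapsing all but two generators to $1$ shows that the
commutators $[x_i,x_j]$, $i<j$, are linearly independent in $H_n'$. So
$|H_n'|=p^{n(n-1)/2}$.

On the other hand $H_n'\subseteq t(H_n^l)$. Since $p$ divides every $r_i$, the
value of $t$ in $H_n$ depends only on its arguments modulo $H_n'$. Therefore
\[
p^{n(n-1)/2}\leq|H_n/H_n'|^l\leq E^{nl},
\]
which is false for large $n$.
\end{proof}

\section{Discussion}

Between the hypothesis of \cite{kks} and ours lies the hypothesis that the
free algebras form an elementary class. Suppose that this holds, with $L$
countable. Then $T$ is uncountably categorical, so $\m F$ is saturated and of
finite Morley rank. By Theorem~\ref{finiterank}, $T$ is one-based. If $\V$ has
a Taylor term, then $\V$ is affine by Theorem~\ref{affine}. Thus the affine
side of the classification in \cite{givant,kks} persists under this
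hypothesis, while Theorem~\ref{example} shows that it is lost under saturation
alone.

Conditions (U) and (D) are necessary for saturation in every variety, so it is
natural to ask how much of Theorem~\ref{main} survives without a Taylor term.
Both the equivalence and the quantifier elimination fail.

\begin{thm}
Let $\V$ have unary operations $e_i$, $i\in I$, and be defined by the
identities $e_ie_j(x)=e_j(x)$.
\begin{enumerate}
\item If $I=\{1,2\}$, then $\m F$ is saturated, but some definable set is not
a Boolean combination of $\emptyset$-images.
\item If $I=\{1,2,\ldots\}$, then \textup{(U)} and \textup{(D)} hold, but
$\m F$ is not saturated.
\end{enumerate}
\end{thm}

\begin{proof}
The free algebra consists of the distinct elements $x$ and $e_i(x)$, for
$x\in X$ and $i\in I$. Let $\phi_i(z)$ be the formula
$\exists y\,(y\neq z\wedge e_i(y)=z)$. It defines the set $e_i(X)$.

\medskip

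[Item (1)] Every model of $T$ is a disjoint union of copies of the
three-element free algebra, so $T$ is totally categorical and $\m F$ is
saturated. The elements $e_1(x)$ and $e_2(x)$ are endomorphic images of each
other. They lie in the same $\emptyset$-images, but $\phi_1$ separates them.

\medskip

[Item (2)] The type $\{e_1(z)=z\}\cup\{\neg\phi_i(z)\mid i\in I\}$ is finitely
satisfiable and omitted.

For (U), consider a system that involves only $e_1,\ldots,e_k$ and constants
from a finite set $W$. In a solution $a$, replace each entry $e_i(x)$ with
$i>k$ by $e_1(x_i)$, where $x_i$ is a fresh generator chosen for the pair
$(i,x)$. The result is a solution $a'$ with $a\in[a']_W$. Up to a permutation of
$X\setminus W$, only finitely many $a'$ arise.

For (D), note that each coordinate of a polynomial map $f$ is a constant, a
variable $z$, or some $e_i(z)$. Count the variables that occur, the distinct
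nonconstant coordinate functions, and the coordinates that are variables. None
of these numbers increases on passing from $f$ to $fg$. If none decreases,
then $g$ only renames variables and applies some $e_i$ to variables $z$ that
occur in a single coordinate function $e_j(z)$. All $e_i$ have the same range,
so $\im fg=\im f$. Now use (\ref{factor}).
\end{proof}

We do not have a characterization of saturation for varieties without a Taylor
term. Kucera and Pillay asked whether a saturated free algebra in an
uncountable language must be totally transcendental (see
\cite{kucera-pillay,pillay-rothmaler}). Theorem~\ref{main} shows that it must
be if there is a Taylor term. We leave the remaining case open.

\end{document}
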